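\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Aug}{\mathrm{Aug}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\ft}{\mathfrak{t}}

\title{Pivots, Fillings, and Clusters for 2-Bridge Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Capovilla-Searle, Hughes, and Weng that the ungraded augmentation variety of a Legendrian $2$-bridge link in rational form is a product of type $A$ cluster varieties, in which admissible pinching sequences induce cluster charts. The variety is the complement of a hypersurface in affine space, and its cluster variables are principal minors of tridiagonal matrices of Reeb chords. A pinch move acts on these matrices as one step of Gaussian elimination, so the cluster attached to a filling consists of monomials in the pivots.
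\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this article, we use elementary linear algebra to explain why exact Lagrangian fillings of Legendrian $2$-bridge links give rise to cluster charts. Ekholm, Honda, and K\'alm\'an constructed fillings by pinching crossings and computed the augmentations they induce~\cite{EHK}. Pan used these augmentations to distinguish a Catalan number of fillings of the $(2,n)$ torus link~\cite{Pan}, and Gao, Shen, and Weng placed this count in a cluster-theoretic framework valid for all rainbow closures of positive braids~\cite{GSW}. Capovilla-Searle, Hughes, and Weng then carried the framework over to $2$-bridge links, whose fillings are usually non-orientable~\cite{CHW}. We give a new proof of their main theorem.

\subsection{Main result}
Let $\F$ be an algebraically closed field of characteristic $2$. Fix positive integers $n_1,\dots,n_k$ with $n_i\geq 2$ for $1<i<k$. The link $\La[n_1,\dots,n_k]$, recalled in Subsection~\ref{sub:diagram}, has a four-stranded front with $k$ blocks of crossings, of sizes $n_1,\dots,n_k$. Put
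\[
(r_1,\dots,r_k)=(n_1-1,\ n_2-2,\ \dots,\ n_{k-1}-2,\ n_k-1),\qquad l=r_1+\dots+r_k,
\]
with $r_1=n_1$ if $k=1$. By type $A_0$ we mean a single frozen variable, and by type $A_{-1}$ the empty seed.

\begin{thm}[{\cite[Theorem 1.1]{CHW}}; Theorems \ref{thm:cluster} and \ref{thm:chart} below]\label{thm:main}
Let $\La=\La[n_1,\dots,n_k]$, and let $\Aug_u(\La)$ be its ungraded augmentation variety.
\begin{enumerate}
\item The ring $\F[\Aug_u(\La)]$ is a cluster algebra of type $A_{r_1-1}\times\dots\times A_{r_k-1}$. For $k\geq2$ this is $A_{n_1-2}\times A_{n_2-3}\times\dots\times A_{n_{k-1}-3}\times A_{n_k-2}$.
\item For every filling obtained from an admissible pinching sequence, the induced map $(\F^\times)^l\to\Aug_u(\La)$ is an isomorphism onto a cluster chart.
\item If two such fillings are Hamiltonian isotopic, their charts are equal.
\end{enumerate}
\end{thm}

The only earlier proof that we know for general $k$ occupies Sections 3--5 of~\cite{CHW}. It computes the differential from five coupled recursions, and eliminates the last equation by tracking which of their solutions vanish. It then realizes the factors of the variety inside Grassmannians and matches each pinch move with a cluster localization, using Muller's theory of locally acyclic cluster algebras. We replace these steps by three observations.
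\begin{itemize}
\item The last equation can always be solved because conjugation preserves the rank of a $4\times4$ matrix. The remaining equations come from one two-term recursion, and they present $\Aug_u(\La)$ as the complement of a hypersurface in $\F^l$.
\item The cluster variables are polynomials on $\F^l$, and every coordinate is among them. The cluster algebra is therefore the whole coordinate ring.
\item The crossings of a block form the diagonal of a tridiagonal matrix, and pinching one of them is Gaussian elimination at that entry. Part (2) then follows from the fact that a determinant is the product of its pivots.
\end{itemize}
In particular, we need neither the augmentation varieties of the intermediate links nor cluster structures on them. We use the same foundational results on cobordism maps as~\cite{CHW}, stated in Section~\ref{sec:background}, together with the polygon model of type $A$ seeds. Every count of disks is carried out here. The results of~\cite{CHW} on enumerating fillings and on stratifications are not revisited.

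Several ingredients are borrowed. The formulas in Proposition~\ref{prop:differential}, the choice of homotopy in Theorem~\ref{thm:variety}, the initial seed, and the triangulation attached to a pinching sequence all appear in~\cite{CHW}. Recording partial disks in a matrix goes back to K\'alm\'an~\cite{Kal06}, and the square-zero form we use is that of bordered algebras and Morse complex sequences~\cite{Siv,HR}. Yang and Zelevinsky realized type $A$ cluster variables as principal minors of tridiagonal matrices~\cite{YZ}. For $k=1$, Hughes showed that the continuants of a triangulation are monomials on the chart of the corresponding filling~\cite{Hug}; this is the closest precedent for Lemma~\ref{lem:pivots}. A related description of pinching, by factoring a $2\times2$ braid matrix, is used in~\cite{GSW,CGGS}.

\section{Background on Augmentations and Fillings}\label{sec:background}

In this section we fix conventions and state the general results that we quote. All gradings are ignored.

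\subsection{The dg-algebra and its augmentations}
Let $\La\subset(\R^3,\ker(dz-y\,dx))$ be a Legendrian link with a set $\ft$ of co-oriented base points. Its Reeb chords are the crossings of its Lagrangian diagram, and each crossing has two positive and two negative quadrants. A \emph{disk} is an immersed polygon with convex corners and boundary on the diagram. We use two elementary facts.
\begin{enumerate}
\item[(D1)] A disk does not meet the unbounded face.
\item[(D2)] A disk with a corner in a bigon face, or whose boundary runs along the inner side of a monogon face, is equal to that face.
\end{enumerate}
For (D2), note that a disk is tiled by copies of faces, and the tile in question has all its edges on the boundary of the disk.

The dg-algebra $\SA(\La)$ is freely generated over $\Z_2$ by the crossings and by an invertible generator for each base point~\cite{Che}. The differential $\partial a$ is a sum over the disks whose only positive corner is at $a$. Each contributes the word of negative corners and base points read counterclockwise along its boundary, with a base point inverted when it is passed against its co-orientation.

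\begin{defn}
An \emph{augmentation} is a unital ring map $\e:\SA(\La)\to\F$ with $\e\circ\partial=0$. Two augmentations $\e,\e'$ are \emph{homotopic} if there is an additive map $h:\SA(\La)\to\F$ such that
\[
h(vw)=h(v)\e'(w)+\e(v)h(w)\qquad\text{and}\qquad \e(a)-\e'(a)=h(\partial a)
\]
for all $v,w\in\SA(\La)$ and all crossings $a$. The set of homotopy classes is $\Aug_u(\La)$.
\end{defn}

A map $h$ satisfying the first identity may be prescribed freely on the generators. As in~\cite[Section 3.3]{CHW}, it need not vanish on base points. The first identity refers to the order of the letters, so we read it in the free algebra. In all other computations we let the generators commute, as~\cite{CHW} does.

\subsection{Maps induced by fillings}
For an exact Lagrangian filling $L$ of $\La$, let
\[
\TT_L=\operatorname{Hom}\big(H_1(L\setminus\ft,\La\setminus\ft;\Z),\F^\times\big)
\]
be the torus of rank one local systems on $L$ that are trivialized along $\La\setminus\ft$.

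\begin{thm}[{\cite[Theorems 1.2 and 1.3]{EHK}}]\label{thm:EHK}
Exact Lagrangian cobordisms induce dg-algebra maps, compatibly with concatenation. In particular, a filling $L$ induces $\e_L:\SA(\La)\to\F[\TT_L]$, and hence a map $\phi_L:\TT_L\to\Aug_u(\La)$. The image of $\phi_L$ is invariant under Hamiltonian isotopies of $L$ fixing the boundary.
\end{thm}

Without signs or gradings, $L$ need not be orientable. See~\cite[Section 3]{CN} for coefficients, and~\cite{CC} and~\cite[Section 2.3]{CHW} for the non-orientable setting. We need the following facts about elementary cobordisms, from~\cite[Section 6]{EHK} and~\cite[Sections 3 and 4]{CN}.

\begin{itemize}
\item \textbf{Isotopies.} The induced maps fix base points. Consider a Reidemeister II move and a crossing $b$ present on both sides of it. If no disk of the larger diagram has $b$ as its only positive corner, then the maps in both directions fix $b$ (see also~\cite{Kal05}).
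\item \textbf{Minima.} Filling a standard unknot by a disk imposes one relation on the base points: their product around the unknot, with exponents given by the co-orientations, is $1$. For a filling composed of elementary cobordisms, $\F[\TT_L]$ is the Laurent polynomial ring on all base points modulo these relations.
\item \textbf{Saddles.} A crossing $a$ is \emph{contractible} if the length of its chord can be shrunk to zero while the diagram moves by a planar isotopy. \emph{Pinching} $a$ resolves it so that its two positive quadrants merge. Both new arcs receive a base point $s$, and a disk running between them reads $s^{-1}$ on each. If $a$ is \emph{proper} in the sense of~\cite[Definition 4.3]{CN}, the induced map fixes the old base points and is given on crossings by
\begin{equation}\label{eq:saddle}
\Phi(a)=s,\qquad \Phi(b)=b+\sum\Phi(w_1)\,s^{-1}\,w_2\quad(b\neq a).
\end{equation}
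The sum is over disks with exactly two positive corners, at $b$ and at $a$, and $w_1,w_2$ are the words read from $b$ to $a$ and from $a$ to $b$.
\end{itemize}

\section{The Ungraded Augmentation Variety}\label{sec:variety}

In this section we identify $\Aug_u(\La)$, for $\La=\La[n_1,\dots,n_k]$, with an open subset of $\F^l$. We first label the diagram, then count its disks, and finally solve the resulting equations.

\subsection{The diagram and its continuants}\label{sub:diagram}
Number four strands $1,2,3,4$ by height, starting from the bottom. The front of $\La$ begins with two left cusps, joining strands $1,2$ and strands $3,4$. Its $i$th block consists of $n_i$ crossings of strands $2,3$ if $i$ is odd, and of strands $1,2$ if $i$ is even. It ends with right cusps $b_1$ and $b_2$. These join strands $1,2$ and $3,4$ respectively if $k$ is odd, and strands $2,3$ and $1,4$ if $k$ is even. Under our assumptions on the $n_i$, such a front is said to be in \emph{rational form}.

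We work with Ng's resolution of this front~\cite{Ng}; see Figure~\ref{fig:link}. Each left cusp is rounded, and each right cusp becomes a crossing $b_j$ followed by a loop. The four points with vertical tangent are called \emph{tips}. The tip of the loop at $b_j$ carries a base point $t_j$, co-oriented counterclockwise. At every crossing the left and right quadrants are the positive ones.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.05,yscale=.65]
\draw (0,1) arc (270:90:.5);
\draw (0,3) arc (270:90:.5);
\draw (0,4)--(8,4) to[out=0,in=180] (9,3);
\draw (0,1)--(3,1);
\draw (3,3)--(6,3);
\draw (6,1)--(8,1) to[out=0,in=180] (9,2);
\foreach \u/\v in {0/2,1/2,2/2,3/1,4/1,5/1,6/2,9/2}{
\draw (\u,\v) to[out=0,in=180] (\u+1,\v+1);
\fill[white] (\u+.5,\v+.5) circle (.14);
\draw (\u,\v+1) to[out=0,in=180] (\u+1,\v);}
\draw (7,2) arc (-90:90:.5);
\draw (10,2) arc (-90:90:.5);
\node at (.5,1.6) {$x_{1,1}$};
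\node at (1.5,1.6) {$x_{1,2}$};
\node at (2.5,1.6) {$y_1$};
\node at (3.5,.6) {$c_1$};
\node at (4.5,.6) {$x_{2,1}$};
\node at (5.5,.6) {$x_{2,2}$};
\node at (6.5,3.4) {$b_1$};
\node at (9.5,3.4) {$b_2$};
\node at (7.5,2.5) {$\bullet$};
\node at (7.85,2.5) {$t_1$};
\node at (10.5,2.5) {$\bullet$};
\node at (10.85,2.5) {$t_2$};
\end{tikzpicture}
\caption{The Lagrangian diagram of $\La[3,3]$.}\label{fig:link}
\end{figure}

Label the crossings of the $i$th block, from left to right, by
\[
c_{i-1},\quad x_{i,1},\ \dots,\ x_{i,r_i},\quad y_i=x_{i,r_i+1},
\]
where $c_0$ and $y_k$ are omitted. We call the crossings $x_{i,j}$, including the $y_i$, \emph{plain}. When working in a single block we drop the index $i$. The plain crossings are then $x_1,\dots,x_N$, where $N=r$ in the last block and $N=r+1$ in the others.

For $0\leq p<q\leq N+1$, the \emph{continuant} $\Delta_{pq}$ is the determinant of the tridiagonal matrix with diagonal $x_{p+1},\dots,x_{q-1}$ and with $1$'s next to the diagonal. Thus $\Delta_{p,p+1}=1$ and $\Delta_{j-1,j+1}=x_j$. Setting $\Delta_{pp}=0$, we have
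\begin{equation}\label{eq:recursion}
\Delta_{p,q+1}=x_q\Delta_{pq}+\Delta_{p,q-1}\qquad(p<q\leq N).
\end{equation}
Let $v_0,v_1$ be the standard basis of the plane and put $v_{q+1}=x_qv_q+v_{q-1}$. Then $\det(v_p,v_{p+1})=1$, so $\det(v_p,v_q)=\Delta_{pq}$ by \eqref{eq:recursion}. This gives the Ptolemy relation
\begin{equation}\label{eq:ptolemy}
\Delta_{pp'}\Delta_{qq'}=\Delta_{pq}\Delta_{p'q'}+\Delta_{pq'}\Delta_{qp'}\qquad(p\leq q\leq p'\leq q').
\end{equation}
In the $i$th block we write
\[
f_i=\Delta_{0,r_i+1}\qquad\text{and, for } i<k,\qquad g_i=\Delta_{0,r_i+2}=y_if_i+\Delta_{0,r_i}.
\]
Neither $f_i$ nor $\Delta_{0,r_i}$ involves $y_i$.

\subsection{Computing the differential}
Take a vertical line that meets four strands. A \emph{half-disk} is the region between two paths in the diagram that start at a common left tip, run rightwards to the line without meeting again, and turn only at convex negative corners. Its weight is the product of those corners. Let $D$ be the strictly upper triangular $4\times4$ matrix whose entry $D_{pq}$ is the total weight of the half-disks ending on strands $p<q$. Before the first block, $D=E_{12}+E_{34}$, where the $E_{pq}$ are the matrix units.

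Move the line past a crossing $a$ of strands $p,p+1$. A boundary path either follows its strand or turns. An upper path can turn only in the bottom quadrant, and a lower path only in the top quadrant. Hence, for $m<p$ and $q>p+1$,
\begin{equation}\label{eq:transfer}
\begin{aligned}
(D_{mp},\,D_{m,p+1})&\longmapsto(aD_{mp}+D_{m,p+1},\ D_{mp}),\\
(D_{p+1,q},\,D_{pq})&\longmapsto(aD_{p+1,q}+D_{pq},\ D_{p+1,q}),
\end{aligned}
\qquad\qquad D_{p,p+1}\longmapsto0,
\end{equation}
and the other entries do not change. If $D_{p,p+1}$ was already zero, this is the conjugation $D\mapsto B^{-1}DB$, where $B$ is the identity matrix with $\left(\begin{smallmatrix}a&1\\1&0\end{smallmatrix}\right)$ inserted in rows and columns $p,p+1$.

\begin{lem}\label{lem:sweep}
If $a$ is a crossing of strands $p,p+1$ in a block, then $\partial a=D_{p,p+1}$, with $D$ taken just to the left of $a$. With $D$ taken after the last block,
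\[
\begin{array}{lll}
\partial b_1=t_1+D_{12},\quad&\partial b_2=t_2+D_{34}&\text{if $k$ is odd},\\[2pt]
\partial b_1=t_1+D_{23},&\partial b_2=t_2+D_{14}+t_1^{-1}(b_1D_{12}+D_{13})(b_1D_{34}+D_{24})\quad&\text{if $k$ is even}.
\end{array}
\]
\end{lem}

\begin{proof}
The two loops contribute $t_1$ and $t_2$. Sweep a vertical line from right to left across any other disk with one positive corner, slicing it into intervals. By (D2), no interval is born at a tip. So exactly one is born, at the positive corner, and intervals can die only at left tips. Intervals split or merge only where the boundary of the disk passes a tip with the disk on the outer side. By (D1), this can happen only at $t_1$, and only for even $k$.

Apart from that case, the disk is a half-disk closed off by its positive corner. In that case, the positive corner is $b_2$, and the interval between strands $1,4$ splits into intervals between strands $1,2$ and $3,4$, picking up $t_1^{-1}$. These continue as two arbitrary half-disks ending just to the right of $b_1$, whose total weights are given by \eqref{eq:transfer}.
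\end{proof}

\begin{prop}\label{prop:differential}
Plain crossings have zero differential. The words of $\partial c_i$ contain only plain crossings, and
\[
\partial c_i=f_1\cdots f_{i-1}\,g_i\quad(1\leq i<k),\qquad\qquad\partial b_1=t_1+f_1\cdots f_k.
\]
\end{prop}

\begin{proof}
Only $D_{12}$, $D_{13}$, and $D_{23}$ are involved. Put $(u,w)=(D_{12},D_{13})$ in odd blocks and $(u,w)=(D_{23},D_{13})$ in even blocks. In either case, a crossing $a$ of the block has the third entry as its differential, resets that entry to zero, and sends $(u,w)$ to $(au+w,u)$. In particular, plain crossings have zero differential. By \eqref{eq:recursion}, the plain crossings of the $i$th block together take $(1,0)$ to $(g_i,f_i)$ if $i<k$, and to a pair with first entry $f_k$ if $i=k$.

From one block to the next, $D_{12}$ and $D_{23}$ exchange roles. So if the $i$th block ends with $(u,w)$, then $\partial c_i=u$, and $c_i$ takes the new pair $(0,w)$ to $(w,0)$. The zero in $(0,w)$ is an empty sum, so none of these half-disks turns at $c_i$. Since the first block starts with $(1,0)$, the formulas follow by induction on $i$.
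\end{proof}

\subsection{Solving the equations}
Give $\F^l$ the coordinates $x_{i,j}$ with $1\leq j\leq r_i$, and let
\[
U=\{f_1\cdots f_k\neq0\}\subset\F^l.
\]

\begin{thm}\label{thm:variety}
Evaluation on these $x_{i,j}$ and on $c_1,\dots,c_{k-1},b_1,b_2$ identifies the variety of augmentations of $\La$ with $U\times\F^{k+1}$. The homotopy classes are the fibers of the projection to $U$. Thus $\Aug_u(\La)=U$.
\end{thm}

\begin{proof}
Since $t_1$ is invertible, the equation $\partial b_1=0$ forces every $f_i$ to be nonzero, and it determines $t_1$. The equation $\partial c_i=0$ then says that $g_i=0$, which determines $y_i=\Delta_{0,r_i}/f_i$. Write $\partial b_2=t_2+W$. This last equation determines $t_2$, provided that the others force $W\neq0$.

When the other equations hold, every step \eqref{eq:transfer} within the blocks is a conjugation. The final matrix $D$ is then conjugate to $E_{12}+E_{34}$, so it has rank $2$ and square zero. The latter means
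\[
D_{12}D_{23}=D_{23}D_{34}=D_{12}D_{24}+D_{13}D_{34}=0.
\]
If $k$ is odd, then $D_{12}=t_1\neq0$. Were $W=D_{34}$ zero, we would get $D_{23}=D_{24}=0$, and $D$ would have rank $1$. If $k$ is even, then $D_{23}=t_1\neq0$, so $D_{12}=D_{34}=0$. Now $D$ is supported on its upper right $2\times2$ submatrix, whose determinant $D_{14}D_{23}+D_{13}D_{24}=t_1W$ must be nonzero. This proves the first assertion.

Homotopic augmentations agree on plain crossings, because these have zero differential. Conversely, suppose that $\e$ and $\e'$ lie over the same point of $U$, so that they agree on all plain crossings. Let $h$ vanish on every crossing other than the $y_i$. On words in plain crossings $h$ obeys the ordinary Leibniz rule, so Proposition~\ref{prop:differential} gives
\[
h(\partial c_i)=\e(f_1\cdots f_i)\,h(y_i).
\]
Choose $h(y_i)$ to make this equal to $\e(c_i)-\e'(c_i)$. No word of $\partial b_1+t_1$ contains a base point, and no word of $\partial b_2+t_2$ contains $t_2^{\pm1}$. We can therefore choose first $h(t_1)$ and then $h(t_2)$ so that $h(\partial b_j)=\e(b_j)-\e'(b_j)$ for $j=1,2$. This $h$ is a homotopy from $\e$ to $\e'$.
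\end{proof}

\section{Cluster Structure and Pinching Sequences}

In this section we prove Theorem~\ref{thm:main}. We first read off the cluster structure on $U$, and then compute the map induced by a pinching sequence.

\subsection{Cluster seeds}
A seed consists of a quiver and algebraically independent rational functions indexed by its vertices, some of which are frozen. Its \emph{cluster algebra} is the $\F$-algebra generated by the variables of all seeds obtained from it by mutation, together with the inverses of the frozen variables. The \emph{cluster chart} of a seed is the locus where none of its variables vanishes. By the Laurent phenomenon~\cite{FZ1}, this is a torus with those variables as coordinates.

We recall the polygon model~\cite[Section 12.2]{FZ2}. A triangulation of a convex polygon defines a quiver, with a mutable vertex on each diagonal, a frozen vertex on each side, and an oriented $3$-cycle in each triangle. Any two triangulations are connected by flips. A flip mutates the quiver, and its exchange relation is the Ptolemy relation of the flipped quadrilateral. A frozen vertex whose variable is set to $1$ may be deleted.

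\begin{thm}\label{thm:cluster}
The ring $\F[\Aug_u(\La)]$ is the cluster algebra whose initial seed is the disjoint union, over the blocks with $r=r_i\geq1$, of the type $A_{r-1}$ seeds
\[
\Delta_{02}\longrightarrow\Delta_{03}\longrightarrow\cdots\longrightarrow\Delta_{0r}\longrightarrow\boxed{\Delta_{0,r+1}}\,,
\]
in which the boxed variable $f_i$ is frozen. Its seeds are given by choosing, for each of these blocks, a triangulation of the polygon with vertices $0,1,\dots,r+1$. The diagonal $pq$ carries the variable $\Delta_{pq}$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:variety}, the ring is the tensor product over the blocks of the rings $\F[x_1,\dots,x_r,f^{-1}]$, so we may treat one block. Attach $\Delta_{pq}$ to each side or diagonal $pq$ of the polygon. The side from $0$ to $r+1$ carries $f$, and the other sides carry $1$. The fan triangulation at $0$ gives the displayed seed. Its $r$ variables are algebraically independent, since they generate the field $\F(x_1,\dots,x_r)$ by \eqref{eq:recursion}.

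By \eqref{eq:ptolemy}, the cluster variables, including the frozen one, are exactly the $\Delta_{pq}$ with $p+2\leq q\leq r+1$. These are polynomials in $x_1,\dots,x_r$, and they include every $x_j=\Delta_{j-1,j+1}$. Together with $f^{-1}$, they therefore generate $\F[x_1,\dots,x_r,f^{-1}]$.
\end{proof}

\begin{rmk}
The charts cover $U$ up to codimension $2$, as is required of a cluster variety in~\cite{CHW}. Indeed, \eqref{eq:recursion} shows that each cluster variable is linear in its last argument with coprime coefficients, and hence irreducible. The fans at $0$ and at $r+1$ share no diagonal, so the complements of their charts share no hypersurface.
\end{rmk}

\subsection{Fillings and Gaussian elimination}
To make the last crossing of a block proper, one is allowed in~\cite[Section 5.2]{CHW} to insert a \emph{dip} before pinching and to remove it afterwards. A dip is a Reidemeister II move, just to the right of a block, that pushes the upper of the two strands of the block over the lower one. We permit dips at any pinch and count them as part of it.

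\begin{defn}
An \emph{admissible pinching sequence} pinches crossings in the blocks of $\La$ one at a time, until $\La[1,2,\dots,2,1]$ is reached, or $\La[0]$ if $k=1$. At each pinch the link must be in rational form, and the crossing must be contractible and proper. The final link is Legendrian isotopic to two split standard unknots, and filling these by disks yields a filling $L$ of $\La$.
\end{defn}

Fix such a sequence. It pinches $r_i$ crossings in the $i$th block, all of them plain. Indeed, by Proposition~\ref{prop:differential}, at each stage $c_i$ is the only positive corner of some disk, and this disk persists when dips are added. By Stokes' theorem its area bounds the length of $c_i$ from below, so $c_i$ is not contractible.

In the final link, a single strand passes back and forth across both strands of the lower left cusp, and these two strands close up at $b_1$. So $t_1$ and $t_2$ lie on different unknots, and the relations at the two minima simply solve for them. Hence $\TT_L=(\F^\times)^l$, with the base points created by the pinches as coordinates. Within a block, we write $s_j$ for the base point created by pinching $x_j$.

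\begin{lem}\label{lem:bigon}
At every stage, with or without dips, a disk whose positive corners are all plain is the bigon between two consecutive plain crossings of one block.
\end{lem}

\begin{proof}
A rightmost point of the disk is either the tip of a loop, with the disk on the inner side, or a corner in a left quadrant. If it is a tip or the second crossing of a dip, then by (D2) the disk is the loop or the bigon of the dip. Both have a positive corner that is not plain. All other left quadrants are positive, so the rightmost point is a plain crossing. The face to the left of a plain crossing is either unbounded or the bigon that it forms with the preceding crossing of its block. Now apply (D1) and (D2), and note that both corners of that bigon are positive.
\end{proof}

In particular, no disk has a plain crossing as its only positive corner, so inserting and removing dips fixes all plain crossings. The effect of a pinch on plain crossings is thus given by \eqref{eq:saddle}, with only these bigons contributing.

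Fix a block. At a given stage, say that an index in $\{0,\dots,N+1\}$ \emph{survives} if it is $0$, or $N+1$, or the index of a plain crossing that has not been pinched. Consecutive survivors are called \emph{neighbors}.

\begin{lem}\label{lem:pivots}
If $p<q$ are neighbors at some stage, then $\e_L(\Delta_{pq})=s_{p+1}s_{p+2}\cdots s_{q-1}$.
\end{lem}

\begin{proof}
At each stage, form the symmetric tridiagonal matrix $T$ indexed by the surviving plain crossings of the block, with
\[
T_{mm}=x_m,\qquad T_{mm'}=T_{m'm}=(s_{m+1}\cdots s_{m'-1})^{-1}\quad\text{for neighbors }m<m'.
\]
The entry $T_{mm'}$ is the word read along either side of the bigon between $x_m$ and $x_{m'}$. By Lemma~\ref{lem:bigon}, pinches in other blocks fix $T$, while pinching $x_j$ gives
\[
\Phi(x_j)=s_j,\qquad\Phi(x_m)=x_m+s_j^{-1}T_{mj}^2\quad(m\neq j).
\]
Let $T'$ be the matrix of the next stage, and let $u$ be the column $(T_{mj})_{m\neq j}$. If $j$ has two plain neighbors $m$ and $m'$, then $T_{mm'}=0$ and $T'_{mm'}=s_j^{-1}u_mu_{m'}$. So, listing the index $j$ first and using characteristic $2$,
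\begin{equation}\label{eq:schur}
\Phi(T)=\begin{pmatrix}s_j&u^{\mathsf T}\\ u&T'+s_j^{-1}uu^{\mathsf T}\end{pmatrix}.
\end{equation}
In other words, $T'$ is obtained from $\Phi(T)$ by Gaussian elimination with pivot $s_j$.

Now follow the sequence until $p$ and $q$ become neighbors. Let $\delta(T)$ be the principal minor of $T$ on the survivors strictly between $p$ and $q$. It starts as $\Delta_{pq}$ and ends as the empty minor $1$. If $p<j<q$, then \eqref{eq:schur} gives $\Phi(\delta(T))=s_j\,\delta(T')$. Otherwise $p$ or $q$ separates $j$ from the indices of the minor, so $u$ vanishes on them and $\Phi(\delta(T))=\delta(T')$. Thus $\Delta_{pq}$ is sent to $s_{p+1}\cdots s_{q-1}$, which all later maps fix.
\end{proof}

If $r\geq1$, the pinches in the block determine a triangulation $\tau$ of the polygon with vertices $0,\dots,r+1$. Read indices modulo $r+2$, and when $x_j$ is pinched between the neighbors $p<j<q$, cut off the triangle $pjq$. The $r$ pinches exhaust the polygon. The sides and diagonals of $\tau$ are exactly the pairs that are neighbors at some stage.

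The index $r+2$ occurs only in blocks with $i<k$, where $g=\Delta_{0,r+2}$ vanishes on all augmentations. Applying \eqref{eq:ptolemy} to $0\leq p\leq r+1\leq r+2$ then gives
\begin{equation}\label{eq:wrap}
\Delta_{p,r+2}=f^{-1}\Delta_{0p}\qquad\text{on }\Aug_u(\La).
\end{equation}
So for all neighbors $p<q$, the function $\Delta_{pq}$ agrees, up to the unit $f$, with the function attached to the corresponding edge of $\tau$.

\begin{thm}\label{thm:chart}
The map $\phi_L$ is an isomorphism from $\TT_L=(\F^\times)^l$ onto the cluster chart $C$ given by the triangulations $\tau$ of the blocks. Hamiltonian isotopic fillings obtained from admissible pinching sequences have the same chart.
\end{thm}

\begin{proof}
The map $\phi_L:\TT_L\to U$ is a morphism with pullback $\e_L$, so each $\e_L(f_i)$ is a unit. By Lemma~\ref{lem:pivots} and \eqref{eq:wrap}, the other variables of the seed also pull back to units. Hence $\phi_L$ lands in $C$.

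If $x_j$ is pinched between the neighbors $p<j<q$, then $\Delta_{pj}$, $\Delta_{jq}$, and $\Delta_{pq}$ are units on $C$, and Lemma~\ref{lem:pivots} gives
\[
s_j=\phi_L^*\left(\frac{\Delta_{pq}}{\Delta_{pj}\,\Delta_{jq}}\right).
\]
So $\phi_L^*:\F[C]\to\F[\TT_L]$ is surjective. Both rings are finitely generated domains of dimension $l$, and therefore $\phi_L^*$ is an isomorphism. Since $C$ is the image of $\phi_L$, the last assertion follows from Theorem~\ref{thm:EHK}.
\end{proof}

Theorems~\ref{thm:cluster} and~\ref{thm:chart} together prove Theorem~\ref{thm:main}.

\begin{exmp}
In the first block of Figure~\ref{fig:link} we have $r=2$ and $f=x_1x_2+1$. Pinch $y=x_3$ and then $x_2$. This cuts off the triangles $230$ and $120$, so the seed is $(x_1,f)$. Lemma~\ref{lem:pivots} gives $\e_L(\Delta_{24})=s_3$ and $\e_L(\Delta_{14})=s_2s_3$, while \eqref{eq:wrap} gives $\Delta_{24}=x_1/f$ and $\Delta_{14}=1/f$. Hence this factor of the chart is parametrized by $(x_1,f)=(s_2^{-1},\,s_2^{-1}s_3^{-1})$.
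\end{exmp}

\end{document}
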